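\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\bigO}{\mathscr{O}}
\newcommand{\Weyl}{\mathscr{W}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title[Arrangements in arbitrary codimension]{Bernstein--Sato ideals of arrangements in arbitrary codimension}
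\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bath gave combinatorial formulas for the Bernstein--Sato roots in $[-1,0)$ of a tame hyperplane arrangement, and for all roots of a reduced free one. We extend the first formula to the product of the ideals of any family of smooth subvarieties with smooth intersections. Neither tameness nor linearity is assumed, the codimensions and the factorization are arbitrary, and the interval grows to $(-1-c,0)$, where $c$ is the log canonical threshold.

We also prove a counterpart of the second formula in higher codimension, including multiplicities. Tensoring a hyperplane arrangement with $\C^m$ gives an arrangement of subspaces of codimension $m$. We compute its entire Bernstein--Sato polynomial if the hyperplane arrangement is free and $m\geq 3$, or if it is arbitrary and $m$ is at least its rank. In the latter case we also compute the Bernstein--Sato ideal of the finest factorization, and the zero locus for every factorization.
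\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z_1,\dots,Z_d$ be smooth, irreducible, closed, proper subvarieties of a smooth complex variety $X$, with repetitions allowed. We call them an \emph{arrangement} if all their scheme-theoretic intersections are smooth. Any family of linear subspaces is an example. Let $I_i$ be the ideal of $Z_i$ and put $\fa=I_1\cdots I_d$. Grouping the $I_i$ gives a factorization $\fa=\fa_1\cdots\fa_r$, written $F=(\fa_1,\dots,\fa_r)$. Let $\fa'$ be the product of some of the $I_i$. We study the \emph{Bernstein--Sato ideal} $B_{\fa'F}\subseteq\C[S]=\C[s_1,\dots,s_r]$ of Definition \ref{def-B} and its zero locus $\V(B_{\fa'F})$. For principal ideals $\fa_k=(f_k)$ and $\fa'=(f')$, it consists of the $b(S)$ such that
\[
b(S)\,f'f_1^{s_1}\cdots f_r^{s_r}\in\D_X[S]\,f_1^{s_1+1}\cdots f_r^{s_r+1},
\]
so it is the ideal considered by Bath \cite{Bath}. For $r=1$ and $\fa'=\bigO_X$, its monic generator is the Bernstein--Sato polynomial $b_\fa(s)$ of Budur, Musta\c{t}\u{a} and Saito \cite{BMS}.

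An \emph{edge} $W$ is a component of an intersection of some of the $Z_i$. Let $r(W)$ be its codimension and $J(W)=\{i\mid Z_i\supseteq W\}$. Let $d_W$, $d_{W,k}$ and $d'_W$ count the $i\in J(W)$ occurring in $\fa$, $\fa_k$ and $\fa'$. The edge is \emph{indecomposable} if $J(W)$ cannot be split into two nonempty parts whose conormal spaces have independent spans along $W$.

For hyperplanes much is known. Building on Maisonobe \cite{Mai}, Bath proved that for a tame arrangement and $r=1$ the roots in $[-1,0)$ are the $-j/d_W$ with $W$ indecomposable and $r(W)+d'_W\leq j\leq d_W$ \cite[Theorem 1.3]{Bath}. For free arrangements he found the whole zero locus, under restrictions on $F$ and $f'$, but not the multiplicities of the roots \cite[Theorem 1.4]{Bath}. Further results on free arrangements are in \cite{BathNote,Wu1,GWX}. Recently Davis and Yang \cite{DY} and Wu \cite{Wu2} proved the $n/d$-conjecture, and their work removes tameness from the first formula when $f'=1$; see \cite{DY,TX} for several variables. Walther \cite{Wal} showed that the full set of roots is not combinatorial in general. In higher codimension, coordinate subspaces are covered by the description of the roots for monomial ideals in \cite{BMS2}.

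\medskip

In Section 2 we bound $\V(B_{\fa'F})$ from above, and in Section 3 we give a criterion for it to contain a hyperplane. The idea of detecting roots by logarithmic Akizuki--Nakano vanishing is taken from \cite{Wu2}. In Section 4 we deduce the following theorem, which contains \cite[Theorem 1.3]{Bath}.

\begin{thm}\label{thm-window}
For any arrangement, any $F$ and any $\fa'$, put
\[
\mathscr{H}=\bigcup_{W\text{ indecomposable}}\ \ \bigcup_{j=r(W)+d'_W}^{r(W)+d_W-1}\Big\{\sum_k d_{W,k}s_k+j=0\Big\},
\]
and let $c$ be the minimum of $r(W)/d_W$ over the indecomposable edges. Then $\mathscr{H}\subseteq\V(B_{\fa'F})$, and the two sets agree on the region where $\operatorname{Re}s_k>-1-c$ for all $k$.
\end{thm}

The bound $-1-c$ cannot be lowered by any fixed amount, and the product of the $I_i$ cannot be replaced by their intersection (Examples \ref{ex-interval} and \ref{ex-reduced}).

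In Section 5 we turn to complete formulas. Let $f=l_1\cdots l_d$ be a central, essential, possibly non-reduced hyperplane arrangement in $\C^n$, with rank function $\rk$. Its \emph{$m$-th thickening} is the arrangement in $X=(\C^n)^m$ with ideals $I_i=(l_i(x^1),\dots,l_i(x^m))$. It has the same indecomposable edges as $f$, and $r(W)=m\rk W$.

Let $\mathsf{P}\subseteq\mathbb{R}^d$ be the convex hull of the indicator vectors $\one_I$ of the sets $I$ for which $(l_i)_{i\in I}$ is linearly independent. By Edmonds \cite{Edm}, its facets are given by $\lambda_i=0$ and by $\sum_{i\in J(W)}\lambda_i=\rk W$ for $W$ indecomposable. Call a facet \emph{$\alpha$-active} if it is of the second kind and
\[
\alpha d_W-m\rk W\in\{0,1,\dots,d_W-1\}.
\]
Let $e(\alpha)$ be the largest codimension of a face of $\mathsf{P}$ that lies only on $\alpha$-active facets. It is $0$ if no facet is $\alpha$-active.

\begin{thm}\label{thm-polynomial}
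Suppose that $f$ is free and $m\geq 3$, or that $f$ is arbitrary and $m\geq n$. Then the $m$-th thickening has Bernstein--Sato polynomial
\[
b_\fa(s)=\prod_{\alpha\in\Q}(s+\alpha)^{e(\alpha)}.
\]
In particular $b_\fa$ is combinatorially determined, multiplicities included.
\end{thm}

For the braid arrangement this computes $b_\fa$ for the product of the ideals of all pairwise diagonals in $(\C^m)^N$, for every $N$ and every $m\geq3$. In several variables we prove:

\begin{thm}\label{thm-ideal}
Let $f$ be arbitrary and $m\geq n$. For the $m$-th thickening, $\V(B_{\fa'F})=\mathscr{H}$ for every $F$ and every $\fa'$. For $L=(I_1,\dots,I_d)$, the ideal $B_{\fa'L}$ is generated by
\begin{equation}\label{eqn-generator}
\prod_{W\text{ indecomposable}}\ \prod_{j=d'_W}^{d_W-1}\Big(\sum_{i\in J(W)}s_i+m\rk W+j\Big).
\end{equation}
\end{thm}

Both formulas fail in general for $m=1$, where Bath's range of roots for a free arrangement can be longer. They are thus counterparts of \cite[Theorem 1.4]{Bath} and do not contain it. We do not know whether they hold for every $f$ and every $m\geq2$.

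\section{Bernstein--Sato Ideals of Tuples of Ideals}

In Sections 2 and 3, $X$ is smooth and affine of dimension $n$, with a nowhere vanishing top form $dx$. The tuple $F=(\fa_1,\dots,\fa_r)$ consists of arbitrary nonzero ideals, and $\fa=\fa_1\cdots\fa_r$. A \emph{divisor} $G$ over $X$ is any divisorial valuation of $\C(X)$, possibly at infinity. We put $A(G)=1+\ord_G(dx)$.

\subsection{The Functional Equation}
Choose generators $f_{kj}$ of $\fa_k$. Let $\Weyl$ be the Weyl algebra in variables $t_{kj}$, graded by $\Z^r$ with $\deg t_{kj}=e_k$. Let $\delta=\prod\delta(t_{kj}-f_{kj})$ be the generator of the direct image $\bigO_X[\partial_t]\delta$ of $\bigO_X$ under the graph embedding. The operators $s_k=-\sum_j\partial_{t_{kj}}t_{kj}$ are central in $\Weyl_0$. When we pass to right modules by means of $dx\,dt$, the operator $s_k$ becomes the Euler field $\sum_jt_{kj}\partial_{t_{kj}}$.

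\begin{define}\label{def-B}
For an ideal $\fc\subseteq\bigO_X$ let $M(\fc)=(\D_X\otimes\Weyl_0)\,\fc\,\delta$. Put
\[
B_{\fa'F}=\{b\in\C[S]\mid b(S)\,\fa'\delta\subseteq M(\fa)\}.
\]
\end{define}

See \cite{AM} for a related definition. For $\gamma\in\Z^r_{\geq0}$, the space $\Weyl_\gamma$ is generated over $\Weyl_0$ by monomials in $t$. Hence
\begin{equation}\label{eqn-shift}
(\D_X\otimes\Weyl_\gamma)\,\fc\,\delta=M(\fa_1^{\gamma_1}\cdots\fa_r^{\gamma_r}\fc).
\end{equation}

\begin{lemma}[Compare to Theorem 2.5 of \cite{BMS}]\label{lemma-generators}
For any ideals $\fc'$ and $\fc$, the set of $b\in\C[S]$ with $b\,\fc'\delta\subseteq M(\fc)$ does not depend on the $f_{kj}$.
\end{lemma}

\begin{proof}
It suffices to adjoin one generator $\sum_ju_jf_{kj}$, with variable $t'$. The change of coordinates $t'\mapsto t'-\sum_ju_jt_{kj}$ preserves the operators of degree zero and the $s_k$. So we may assume that the new generator is $0$. The new $M(\fc)$ is then graded by the powers of $\partial_{t'}$. Its part of degree zero is the old $M(\fc)$, with the same action of $\C[S]$.
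\end{proof}

Thus $B_{\fa'F}$ can only grow when $X$ shrinks, and for any smooth $X$ it is defined by intersecting over an affine cover.

\begin{lemma}\label{lemma-coarser}
Suppose $F$ is obtained from a tuple $L$ by multiplying its entries in groups. Identifying the variables in each group maps $B_{\fa'L}$ into $B_{\fa'F}$.
\end{lemma}

\begin{proof}
Generate the entries of $F$ by products of generators of the entries of $L$. Let $\mu$ be the resulting monomial map between the two $t$-spaces. The image of $\mu^*$ is spanned by the monomials whose multidegree is constant on each group. An operator $P$ of degree zero for $L$ preserves this ring. Differential operators on a quotient of a polynomial ring lift, so $P\mu^*=\mu^*P'$ for some $P'$ of degree zero for $F$. Euler fields lift to Euler fields.

For right modules, a relation $\delta P=0$ with $P\in\D_X\otimes\Weyl_0$ says that $\varphi\mapsto(P\varphi)|_{\text{graph}}\,dx$ is a differential operator followed by the exterior derivative. This persists after composing with $\mu^*$. So a functional equation for $L$ gives one for $F$.
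\end{proof}

\subsection{An Element of $B_{\fa'F}$}
The next argument is that of Kashiwara and Lichtin \cite{Kas,Lic}; see \cite{BVV} for tuples of functions.

\begin{prop}\label{prop-upper}
Suppose $\fa=\fa'\fa''$. Let $\pi\colon Y\to X$ be a projective log resolution of $\fa$ that is an isomorphism outside $\V(\fa)$. Then $B_{\fa'F}$ contains a product of linear forms $\sum_k\ord_E(\fa_k)s_k+j$, where $E$ is a component of the divisor of $\fa\bigO_Y$ and $j\geq A(E)+\ord_E(\fa')$ is an integer.
\end{prop}

\begin{proof}
Work with right $\D_Y$-modules. Let $\N^e$ be the module generated over $\D_Y$ and $\Weyl_0$ by $\fa'\fa^e\pi^*(dx)\,\delta$. Locally on $Y$, Lemma \ref{lemma-generators} lets us compute with one monomial generator for each $\fa_k$. This gives a product $b_e$ of linear forms of the stated kind with $b_e\N^e\subseteq\N^{e+1}$.

Let $\overline{\N}^e$ be the image of $\mathscr{H}^0\pi_+\N^e$ in the sections of $\omega_X[\partial_t]\delta$ over $X\setminus\V(\fa)$. It contains $b_{e-1}\cdots b_0\,\fa'\,dx\,\delta$. So it suffices to show $\overline{\N}^e\subseteq M(\fa)$ for large $e$.

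The algebra $\Weyl^+=\bigoplus_{e\geq0}\Weyl_{(e,\dots,e)}$ has a finitely generated commutative associated graded algebra. The module $\bigoplus_e\N^e$ is generated over $\D_Y$ and $\Weyl^+$ by an $\bigO_Y$-coherent subsheaf. Resolving it by induced modules shows, as usual, that its direct image is finitely generated. So $\bigoplus_e\overline{\N}^e$ has finitely many homogeneous generators over $\D_X$ and $\Weyl^+$.

Each generator is a finite sum of terms $\partial_t^ug\,dx\,\delta$ with $\fa^Ng\subseteq\bigO_X$ for some $N$. For large $e$, the computation behind \eqref{eqn-shift} gives
\[
\Weyl_{(e,\dots,e)}\partial_t^ug\delta\subseteq\Weyl_0\,\fa^{N+1}g\,\delta\subseteq M(\fa).\qedhere
\]
\end{proof}

\section{Hyperplanes Contained in the Zero Locus}

Let $E$ be a divisor centered on $X$, and suppose the generators satisfy $\ord_Ef_{kj}=N_k$ for all $j$. In this section put
\[
f=\prod_kf_{k1},\qquad X'=\operatorname{Spec}\bigO(X)[f_{kj}/f_{kj'}],\qquad U=X'\setminus\V(f)=X\setminus\V\Big(\prod f_{kj}\Big).
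\]
Then $E$ is centered on $X'$.

\begin{prop}\label{prop-criterion}
Suppose $u_0,\dots,u_e\in\bigO(X)$ are invertible on $U$, define reduced simple normal crossing divisors, and satisfy $\ord_Eu_i=A(E)$. Suppose the image of $\bigO(X')[u_0/u_1,\dots,u_0/u_e]$ in the residue field of $E$ has transcendence degree $n-1$. Let $h\in\bigO(X)$ divide $f$, with $\ord_Eh<\ord_Ef$. Then every $b\in\C[S]$ with $b\,h\delta\in M(\fa)$ vanishes on the hyperplane
\[
\sum_kN_ks_k+A(E)+\ord_Eh=0.
\]
\end{prop}

We keep these hypotheses throughout the section. After shrinking $X$ around a point of the center of $E$, we may assume that $\bigO(X)$ is generated by units.

\subsection{A Compactification}

\begin{lemma}\label{lemma-model}
There are an affine open $U'\subseteq U$ and a smooth projective compactification $Y$ of $U'$, whose boundary $D$ has simple normal crossings and has $E$ as a component, such that
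\[
K_Y+D\sim_\Q H+\Delta.
\]
Here $H$ is an ample $\Q$-divisor, and $\Delta=\sum_{G\subseteq D}\Delta_GG$ satisfies:
\begin{enumerate}[(i)]
\item $\Delta_E=0$;
\item $\Delta_G>0$ if $G\neq E$ is centered on $X'$;
\item $\Delta_G>A(G)$ if $G$ is centered on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a pluriform $\omega=g\,dx^{\otimes a}$ put $o_G(\omega)=\ord_Gg+aA(G)$. Let $R_a$ consist of those with $g\in\bigO(U)$ and $o_G(\omega)\geq0$ for every $G$ centered on $X'$. It is an $\bigO(X')$-module. By hypothesis $dx/u_i\in R_1$ and $o_E(dx/u_i)=0$.

Consider the ring $O$ of quotients $\omega'/\omega$ with $\omega,\omega'\in R_a$, $a>0$ and $o_E(\omega)=0$. It is integrally closed in $\C(X)$, because the $R_a$ are defined by valuation inequalities. It contains $\bigO(X')[u_0/u_1,\dots,u_0/u_e]$, and its elements of order zero along $E$ are invertible in it. On the normalization of the latter algebra, the center of $E$ has codimension one. Hence $O$ is the valuation ring of $E$.

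It follows that for each $G\neq E$ centered on $X'$, some $\omega\in R_a$ has $o_E(\omega)=0<o_G(\omega)$. Otherwise $O$ would lie in the valuation ring of $G$.

Take a projective closure of $X'$. By blowing up outside $U$, obtain a smooth $Y_0$ whose boundary $D_0=Y_0\setminus U$ has simple normal crossings and contains $E$. Multiplying forms as above gives $\omega=g\,dx^{\otimes a}\in R_a$ with $o_E(\omega)=0$, and $o_G(\omega)>0$ for every other component $G$ of $D_0$ centered on $X'$. Put $U'=U\setminus\V(g)$. Obtain $Y$ by further blow-ups over the closure of $\V(g)\cap U$.

Over $X'$, the form $\omega$ is a regular section of $a(K_{Y_0}+D_0)$, and it vanishes at the center of each new boundary component $G$. So $o_G(\omega)>0$ for new components centered on $X'$. For those centered on $U$ we have $o_G(\omega)>aA(G)$.

The hyperplane at infinity and the exceptional divisors give an ample divisor supported on $D$. Subtracting a multiple of $\operatorname{div}f$ removes $E$ from its support. Let $H$ be a small positive multiple of the result, and put $\Delta=\frac1a\sum_Go_G(\omega)G-H$.
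\end{proof}

\subsection{Residues}
We use two facts about a smooth projective $Y$ of dimension $n$, a simple normal crossing divisor $D$, and an integral divisor $\Lambda$.
\begin{enumerate}[(V1)]
\item \cite{AMPW} If $-\Lambda\sim_\Q H+\sum_{G\subseteq D}a_GG$ with $H$ ample and $0\leq a_G<1$, then $H^q(Y,\Omega^p_Y(\log D)(\Lambda))=0$ for $p+q<n$.
\item \cite[\S2]{EV} Given a flat logarithmic connection on $\bigO_Y(\Lambda)$, the inclusion $\Omega^\bullet_Y(\log D)(\Lambda-G)\subseteq\Omega^\bullet_Y(\log D)(\Lambda)$ is a quasi-isomorphism if the residue along $G$ is invertible. This also holds over a ring of scalars, since the residue acts null-homotopically on the quotient.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop-criterion}]
Fix a point $\sigma$ of the hyperplane and a variable $\epsilon$. Let the $q_\nu$ consist of units generating $\bigO(X)$ and of the ratios $f_{kj}/f_{k1}$. Together with their inverses they generate $\bigO(X')$. For very general $\theta_\nu\in\C$ put
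\[
\Phi=f^\epsilon\prod_kf_{k1}^{\sigma_k}\prod_\nu q_\nu^{\theta_\nu},\qquad\nabla=d+\dlog\Phi\wedge,\qquad\eta=h\,dx.
\]

\emph{Step 1: a relation in cohomology.} Map $\delta$ to $\prod f_{kj}^{s_{kj}}$, with $s_{kj}=-\partial_{t_{kj}}t_{kj}$. An element of $\Weyl_0$ multiplies this symbol by an element of $\bigO(X')[s_{kj}]$, and $\fa\subseteq f\bigO(X')$. Multiply the functional equation by $dx$ and by the chosen powers of the units of $X$, integrate by parts, and specialize the $s_{kj}$ so as to obtain $\Phi$. We find $g\in\bigO(X')[\epsilon]$ such that
\begin{equation}\label{eqn-relation}
b(\sigma+\epsilon\one)\,\eta-g\,(f/h)\,\eta\ \in\ \nabla\big(\Omega^{n-1}(U)[\epsilon]\big).
\end{equation}

\emph{Step 2: the relation holds in a lattice.} Use Lemma \ref{lemma-model}, and set
\[
\Lambda=\sum_{G\subseteq D}\big(\lfloor\Delta_G\rfloor-A(G)-\ord_Gh\big)G,\qquad K^\bullet=\big(\Omega_Y^\bullet(\log D)(\Lambda)\otimes\C[\epsilon]_{(\epsilon)},\nabla\big).
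\]
Then $\Omega^n_Y(\log D)(\Lambda)=\bigO_Y(\lfloor\Delta\rfloor)\eta$ and $-\Lambda\sim_\Q H+\{\Delta\}$. By (V1), $\mathbb{H}^{n-1}(K^\bullet/\epsilon K^\bullet)=0$. So $\mathbb{H}^n(K^\bullet)$ is torsion-free.

The residue along $G$ is $\rho_G=\ord_G\Phi-\Lambda_G$. Let $D_\infty$ be the union of the components not centered on $X'$. There are three cases.
\begin{itemize}
\item If $G\subseteq D_\infty$, some $q_\nu$ has nonzero order along $G$. So $\rho_G\notin\Z$ at $\epsilon=0$.
\item If $G$ is centered on $X'\setminus U$, then $\ord_Gf>0$. So $\rho_G$ is not constant in $\epsilon$.
\item If $G$ is centered on $U$, then $\rho_G=A(G)-\lfloor\Delta_G\rfloor\leq0$.
\end{itemize}
Allowing $k\geq1$ more poles along $G$ changes the residue to $\rho_G-k$. By (V2), $K^\bullet\to K^\bullet(*D_\infty)$ is a quasi-isomorphism, and $K^\bullet\to K^\bullet(*D)$ is one after inverting $\epsilon$. Hence $\mathbb{H}^n(K^\bullet(*D_\infty))$ embeds in $H^n(\Omega^\bullet(U')\otimes\C(\epsilon),\nabla)$.

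Both terms in \eqref{eqn-relation} are global sections of $K^n(*D_\infty)$, by Lemma \ref{lemma-model}(i) and (ii). So their classes in $\mathbb{H}^n(K^\bullet(*D_\infty))$ agree.

\emph{Step 3: the residue along $E$.} We have $\rho_E=\epsilon\ord_Ef$. So at $\epsilon=0$ the connection restricts to $E$, and the Poincar\'e residue maps $K^\bullet/\epsilon K^\bullet$ to $K_E^\bullet[-1]$, where
\[
K_E^\bullet=\Omega_E^\bullet\big(\log(D-E)|_E\big)\otimes\bigO_Y(\Lambda)|_E.
\]
By (V2), poles along $D_\infty$ do not change the hypercohomology of $K_E^\bullet$. Since $\Delta_E=0$, we can apply (V1) on $E$. It shows that $H^0(K_E^{n-1})$ injects into $\mathbb{H}^{n-1}(K_E^\bullet)$.

The form $\eta$ generates $K^n$ at the generic point of $E$, so its residue has nonzero class. The second term of \eqref{eqn-relation} has residue zero, because $f/h$ vanishes on $E$. Therefore $b(\sigma)=0$.
\end{proof}

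\section{Bernstein--Sato Varieties of Arrangements}

\begin{proof}[Proof of Theorem \ref{thm-window}]
We may work Zariski locally, and so assume that all intersections of the $Z_i$ are connected. The minimal indecomposable edges containing a given edge meet transversally in that edge. Thus the indecomposable edges form a building set.

By \cite[Theorems 1.2 and 1.3]{Li}, blowing them up in order of increasing dimension gives a log resolution of $\fa$. It has one divisor for each indecomposable $W$, with valuation $\ord_W$. This divisor has $A=r(W)$, and the orders of $\fa_k$ and $\fa'$ along it are $d_{W,k}$ and $d'_W$.

By Proposition \ref{prop-upper}, $\V(B_{\fa'F})$ lies in a union of hyperplanes $\sum_kd_{W,k}s_k+j=0$ with $j\geq r(W)+d'_W$. If $j\geq r(W)+d_W$, then $j\geq(1+c)d_W$, and the hyperplane misses the stated region. It remains to prove $\mathscr{H}\subseteq\V(B_{\fa'F})$.

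Fix an indecomposable $W$, let $E=\ord_W$, and shrink $X$ around a general point of $W$. Only the $Z_i$ with $i\in J(W)$ remain. Generate each $I_i$ by functions $g_{ia}$ with independent differentials, and each $\fa_k$ by products of these, taking $f_{k1}$ to be the product of the $g_{i1}$. Then $\bigO(X')$ contains all ratios $g_{ia}/g_{ia'}$.

For the functions $u_i$ of Proposition \ref{prop-criterion}, take all products of $r(W)$ of the $g_{ia}$ whose differentials form a basis of the conormal space of $W$. After shrinking, they define simple normal crossing divisors.

Over $\C(W)$, the $g_{ia}$ induce linear forms $\bar g_{ia}$ on the normal space of $W$. Link two of them if they have the same index $i$, or if they lie in a common minimal dependent set. In the second case two bases differ by exchanging them. In both cases their ratio lies in the field generated by the residues of $\bigO(X')$ and of the $u_0/u_i$.

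Distinct connected components of this graph have independent spans. As $W$ is indecomposable, the graph is connected. So that field contains $\C(W)$ and all ratios of the $\bar g_{ia}$, and it is the residue field of $E$.

Finally, for $d'_W\leq j<d_W$, let $h$ be a product of $j$ of the $g_{i1}$, including those for which $I_i$ occurs in $\fa'$. Then $h\in\fa'$, and Proposition \ref{prop-criterion} gives the hyperplane $\sum_kd_{W,k}s_k+r(W)+j=0$.
\end{proof}

\begin{example}\label{ex-interval}
Walther \cite{Wal} gives two arrangements of nine planes in $\C^3$ with the same lattice, exactly one of which has $-16/9$ as a root. All their roots exceed $-2$ by \cite{Sai}. Filtering $\D_X[s]f^s/\D_X[s]f^{s+e}$ shows that the roots of $b_{f^e}$ are the $(\beta-k)/e$ with $b_f(\beta)=0$ and $0\leq k<e$. Hence $-1-\frac{7}{9e}$ is a root for exactly one of the two $e$-th powers. So there is no $\gamma>0$ for which the roots in $(-1-\gamma,0)$ are always combinatorial.
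\end{example}

\begin{example}\label{ex-reduced}
The radical ideal of $15$ general lines through the origin of $\C^3$ contains no quartic. Its log canonical threshold is therefore at most $3/5$. For $15$ lines on a nondegenerate quadric cone the threshold is at least $1$. The negative of the threshold is the largest root \cite{BMS}. So the roots in $[-1,0)$ of $\bigcap I_i$ are not combinatorial.
\end{example}

\section{Thickenings of Hyperplane Arrangements}

We first show that $b_\fa$ can be computed on the blow-up of $\fa$. For a thickening, a large open part of the blow-up is locally toric. We compute there, and then show that the rest contributes nothing.

\subsection{Passing to the Blow-Up}
Let $C$ be an irreducible closed subvariety of a smooth variety $\Omega$. Let $\omega$ be a nonzero rational top form on $C$ and $g$ a nonzero regular function. Regard $\omega g^s$ as an element of the stalk, at the generic point of $C$, of the direct image of the right module $\omega_C[s]g^s$. Inside this stalk we form the submodules in the quotient
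\[
Q(C,\omega,g)=\omega g^s\D_\Omega[s]\,\big/\,\omega g^{s+1}\D_\Omega[s].
\]
A vector field tangent to $C$ acts on $\omega g^s$ by minus the Lie derivative.

Let $b(C,\omega,g)$ generate the annihilator of $Q(C,\omega,g)$ in $\C[s]$. By Kashiwara's equivalence it does not depend on $\Omega$. It is unchanged if $\omega$ or $g$ is multiplied by a unit. Multiplying $C$ by a smooth $C'$, and $\omega$ by a nowhere vanishing top form on $C'$, replaces $Q$ by $Q\boxtimes\omega_{C'}$. Taking least common multiples over charts, we may allow any variety $C$ and any invertible ideal in place of $g$.

\begin{lemma}\label{lemma-blowup}
For any nonzero ideal $\fa$ we have $b_\fa=b(\Bl_\fa X,dx,\fa)$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_p$ generate $\fa$. Where $t_1\neq0$, use the coordinates $t_1$ and $t_j/t_1$. The graph of $(f_j)$ becomes the graph of $f_1$ on the locus $f_1\neq0$ in the first chart of the blow-up, a subvariety of $X\times\C^{p-1}$. The operators of degree zero become $\D_{X\times\C^{p-1}}[s]$. Malgrange's identification for the graph of one function sends $\delta\,dx\,dt$ to $f_1^sdx$.

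So $b$ kills $Q$ on this chart if and only if $t_1^Nb\,\delta\in(\D_X\otimes\Weyl_{N+1})\delta$ for some $N$. In particular $b_\fa$ kills $Q$.

Conversely, suppose $b$ kills $Q$ on every chart. Then for large $N$ we have $t^ub\,\delta\in(\D_X\otimes\Weyl_{N+1})\delta$ whenever $|u|=N$. Since
\[
\sum_{|u|=N}\frac{N!}{u!}\partial_t^ut^u=\prod_{i=0}^{N-1}(i-s),
\]
the polynomial $b_\fa$ divides $b\prod_i(i-s)$. The roots of $b_\fa$ are negative by Proposition \ref{prop-upper}, so $b_\fa$ divides $b$.
\end{proof}

\subsection{A Toric Model}
From now on $n$ is the rank of $l_1\cdots l_d$, and $\fa$ is the ideal of its $m$-th thickening in $X=(\C^n)^m$. The construction below is a variant of Kapranov's visible contour \cite{Kap}.

Let $\Omega$ be the space of $(n+d)\times m$ matrices, with rows $x_1,\dots,x_n,t_1,\dots,t_d$. For $z\in T=(\C^*)^d$ put
\[
\Gamma_z=\{(x,z_1^{-1}l_1(x),\dots,z_d^{-1}l_d(x))\mid x\in\C^n\}\subseteq\C^{n+d}.
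\]
Let $\overline C\subseteq\Omega$ be the closure of the union of the $\Gamma_z\otimes\C^m$. Let $C$ be its open part where no row $t_i$ is zero. Then $C$ is a $T$-torsor over $\Bl_\fa X\subseteq X\times(\mathbb{P}^{m-1})^d$, and $z_i$ generates $I_i\bigO_C$. By Lemma \ref{lemma-blowup},
\begin{equation}\label{eqn-bC}
b_\fa=b(C,\omega,g),\qquad\omega=dx\wedge\dlog z,\quad g=z_1\cdots z_d,
\end{equation}
where $\dlog z$ is the invariant top form on $T$.

Let $\X$ be the closure of $\{\Gamma_z\}\cong T$ in the Grassmannian. A Pl\"ucker coordinate is indexed by a set $B$ of rows. It is zero on $\X$ or a multiple of $z^{-\one_I}$, where $I$ indexes the $t$-rows in $B$, and every independent set $I$ occurs. The coordinates on the chart $\X_B$ are multiples of monomials $z_b/z_j$, where $z=1$ for the $x$-rows. Their exponents form a totally unimodular system, so $\X$ is normal.

Thus $\X$ is the toric variety of the outer normal fan of $\mathsf P$. Let $\X^\circ$ be the open set of planes on which no $t_i$ vanishes identically. Its cones correspond to the faces of $\mathsf P$ lying in no coordinate hyperplane. Its rays are spanned by the $v_W=\one_{J(W)}$ with $W$ indecomposable.

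Put $Y=\{(\Gamma,v)\in\X\times C\mid v\in\Gamma\otimes\C^m\}$. The projection $p\colon Y\to C$ is proper and birational, and $q\colon Y\to\X^\circ$ is smooth and surjective. Over $\X_B$, the rows $v_B$ are fibre coordinates for $q$, and up to a constant
\begin{equation}\label{eqn-chart}
\omega=z^{m\one_I}\dlog z\wedge dv_B.
\end{equation}

\begin{prop}\label{prop-toric}
If $Y'\subseteq Y$ is open and $q(Y')=\X^\circ$, then $b(Y',\omega,g)=\prod_\alpha(s+\alpha)^{e(\alpha)}$.
\end{prop}

\begin{proof}
By \eqref{eqn-chart} we may compute on the affine toric charts $U_\tau$ of $\X^\circ$. After dropping a torus factor, the cone $\tau$ has full dimension. We then have $\omega=z^u\dlog z$ and $g=z^\chi$, where $\langle u,v_W\rangle=m\rk W$ and $\langle\chi,v_W\rangle=d_W$ for the rays of $\tau$. Embed $U_\tau$ in an affine space $\mathbb{A}$ by monomials, and fix $\alpha$. Call a ray active if its facet is $\alpha$-active.

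\emph{Upper bound.} Order the rays with the inactive ones first. Take the pulling triangulation: recursively, join the first ray of each cone to the triangulations of the facets that do not contain it.

The facets of $\tau$ and of its faces are cut out by forms $w_b-w_j$ or $\pm w_b$. These take the value $0$ or $1$ on each $v_W$ in the cone. So the triangulation is unimodular and defines a resolution $\pi\colon\widetilde U\to U_\tau$.

Each simplicial cone contains the first ray of the smallest face of $\tau$ containing it. If all its rays are active, then so are all rays of that face. Hence no simplicial cone has more than $e(\alpha)$ active rays.

On a chart of $\widetilde U$ we have $\omega g^s=\pm\prod_Wy_W^{d_Ws+m\rk W-1}dy$. So there is a nonzero polynomial $b'$, vanishing to order at most $e(\alpha)$ at $-\alpha$, such that $b'\omega g^s$ is a global section of $\N=\omega g^{s+1}\D_{\widetilde U}[s]$.

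The same charts show that $\N$ is resolved by the Koszul complex on $\D_{\widetilde U}[s]$ of the operators $\theta+\langle u+(s+1)\chi,\theta\rangle$, where $\theta$ runs over a basis of the invariant vector fields. Since $R\pi_*\bigO_{\widetilde U}=\bigO_{U_\tau}$, the direct image of $\N$ on $\mathbb{A}$ is the Koszul complex on $\bigO_{U_\tau}\otimes\D_{\mathbb{A}}[s]$. (This is a form of the Euler--Koszul complex of \cite{MMW}.) Its $\mathscr{H}^0$ is therefore generated by the class of $\omega g^{s+1}$. Passing to the generic stalk gives $b'\omega g^s\in\omega g^{s+1}\D_{\mathbb{A}}[s]$.

\emph{Lower bound.} Take $\tau$ of dimension $e(\alpha)$ with all rays active. Its rays generate the lattice, so $k=\alpha\chi-u$ is a character. Moreover $z^k$ is regular, and $\chi-k$ is positive on $\tau\setminus\{0\}$.

Suppose $b\,\omega g^s=\omega g^{s+1}P$. Let $\varphi\geq0$ be a test function on the real points of $\mathbb{A}$ with $\varphi(0)>0$. Pair the equation with $z^k\varphi$ over the positive real torus. For $\operatorname{Re}s\gg0$ there are no boundary terms, so
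\[
b(s)\int z^{(s+\alpha)\chi}\varphi\,\dlog z=\int z^{(s+\alpha)\chi+\chi-k}P(z^k\varphi)\,\dlog z.
\]
By analytic continuation this holds for $s>-\alpha$. As $s$ decreases to $-\alpha$, the right side stays bounded, while the integral on the left grows like $(s+\alpha)^{-\dim\tau}$. So $(s+\alpha)^{e(\alpha)}$ divides $b$.
\end{proof}

\subsection{The Case $m\geq n$}
Let $E_{ab}=\sum_iv_{ia}\partial/\partial v_{ib}$, for $1\leq a,b\leq m$, be the vector fields of the column operations on $\Omega$. They fix the $z_i$, and $\omega E_{ab}=-n\delta_{ab}\omega$. The next lemma plays the role of the Capelli identity in \cite{LRWW}.

\begin{lemma}\label{lemma-rank}
Let $m\geq n$. Let $u$ be a section of a right $\D$-module on an open subset of $\Omega$, with $uE_{ab}=-n\delta_{ab}u$. If $u$ is supported on matrices of rank less than $n$, then $u=0$.
\end{lemma}

\begin{proof}
Otherwise let $\rho<n$ be the largest rank on the support, and work near a point of that rank. After permuting rows and columns, write $v=\left(\begin{smallmatrix}v_1&v_2\\v_3&v_4\end{smallmatrix}\right)$ with $v_1$ invertible of size $\rho$. Put $\gamma=v_1^{-1}v_2$ and $y=v_4-v_3\gamma$. Then $u$ is supported on $y=0$.

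In the coordinates $v_1,v_2,v_3,y$, the Euler field of $y$ is
\[
\theta=\sum_{a>\rho}\Big(E_{aa}-\sum_{b\leq\rho}\gamma_{ba}E_{ba}\Big)=\sum_{a>\rho}\Big(E_{aa}+\rho-\sum_{b\leq\rho}E_{ba}\gamma_{ba}\Big).
\]
So $u\theta=-(m-\rho)(n-\rho)u$. But on sections of a right module supported on $y=0$, the eigenvalues of $\theta$ are nonnegative integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-polynomial} for $m\geq n$]
Over the matrices of rank $n$, the map $p$ is an isomorphism, with inverse given by the column span. This open set maps onto $\X^\circ$. Let $b=\prod(s+\alpha)^{e(\alpha)}$. By \eqref{eqn-bC} and Proposition \ref{prop-toric}, $b$ divides $b_\fa$, and the class of $b\,\omega g^s$ in $Q(C,\omega,g)$ is supported in rank less than $n$. By Lemma \ref{lemma-rank} that class is zero.
\end{proof}

\subsection{Free Arrangements}
Assume now that the hyperplane arrangement is free and $m\geq3$. Localizations of free arrangements are free, and free arrangements are formal \cite{Yuz}. Thus for each edge $W$, the linear relations among the $l_i$ with $i\in J(W)$ are spanned by relations with at most three terms. This is the only consequence of freeness that we use.

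Each orbit of $\X^\circ$ contains a limit $\Gamma^w=\lim_{\zeta\to0}\Gamma_{\zeta^w}$ with $w\in\Z^d_{\geq0}$. Let $W_a\subseteq\C^n$ be the common zero set of the $l_i$ with $w_i>a$. Then
\[
\Gamma^w=\{(x,(l_i(x))_{w_i=0})\mid x\in W_0\}\oplus\bigoplus_{a>0}\{(l_i(x))_{w_i=a}\mid x\in W_a\}.
\]
Split the summands with $a>0$ into indecomposable pieces $V_K\subseteq\C^K$, and call the index sets $K$ \emph{blocks}. The identity component of the stabilizer of $\Gamma^w$ scales each block.

The relations among the coordinates on $V_K$ are projections of the relations at an edge. So they are spanned by \emph{short circuits}, meaning minimal relations with two or three terms. As $V_K$ is indecomposable, the short circuits connect $K$.

Let $Y_w$ be the preimage under $q$ of the orbit of $\Gamma^w$.

\begin{lemma}\label{lemma-small}
\begin{enumerate}[(a)]
\item For $e\geq1$, the locus in $Y_w$ where the fibre of $p|_{Y_w}$ has dimension $e$ has codimension greater than $e$.
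\item The map $p$ is an isomorphism over a neighbourhood of a general point of $p(Y_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By $T$-equivariance it suffices to consider $v\in\Gamma^w\otimes\C^m$. The fibre through $v$ has dimension $\sum_K(\dim L_K-1)$, where
\[
L_K=\{z\in\C^K\mid z\cdot v_K\in V_K\otimes\C^m\}.
\]
Indeed, for $w_i=0$ the scalar $z_i$ is determined by $x$ and $t_i$.

Regard $v_K$ as a linear map $V_K^*\to\C^m$. Call a three-term circuit \emph{degenerate} if $v_K$ has a kernel on its two-dimensional span. Let $N_K$ be the sum of these kernel lines, and $\kappa=\sum_K\dim N_K$. Choose $\kappa$ kernel lines spanning the $N_K$. Each varies in a projective line, and together they impose $m\kappa$ conditions on $v$. So the locus with a given $\kappa$ has codimension at least $(m-1)\kappa\geq2\kappa$.

For $z\in L_K$, the map $z\cdot v_K$ sends each chosen kernel line into the line spanned by the rows of its circuit. So $\dim N_K$ linear conditions on $z$ force $z\cdot v_K$ to kill $N_K$. Such a $z$ is constant on each degenerate circuit. Every $z\in L_K$ is constant on the other short circuits, since their rows satisfy only one relation. Hence such a $z$ is constant on $K$. This gives $\dim L_K-1\leq\dim N_K$, so $e\leq\kappa$, and (a) follows.

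(b) A product of ideals generated by linear forms is an intersection of powers of such ideals \cite[Lemma 3.2]{CH}. So all powers of $\fa$ are integrally closed, and $C$ is normal. By Zariski's main theorem, it suffices to show that a general point of $Y_w$ is isolated in its fibre.

Within $Y_w$ this follows from (a). Let $Y_{w'}$ be another stratum with $Y_w$ in its closure. We show that a general $v\in\Gamma^w\otimes\C^m$ is not in $p(Y_{w'})$.

If $w'_i=0<w_i$ for some $i$, then $l_i(x)$ vanishes at $v$ but nowhere on $p(Y_{w'})$. Otherwise, since $\Gamma^w$ is the limit of $\Gamma^{w'}$ along $w$, the vector $w$ is nonconstant on a block of $w'$. It is then nonconstant on a short circuit of that block.

The minimum of $w$ on a circuit is attained at least twice, since no $t_i$ vanishes identically on $\Gamma^w$. So the circuit is $\{i,j,k\}$ with $w_i>w_j=w_k$. The rows $t_j$ and $t_k$ of $v$ are proportional. The row $t_i$ belongs to another summand, so it is not proportional to them. On $p(Y_{w'})$, however, these three rows satisfy a relation with all coefficients nonzero.
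\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-polynomial} for free arrangements]
Let $C'\subseteq C$ be the open set over which $p$ is an isomorphism. It is $T$-stable, so $q(p^{-1}C')=\X^\circ$ by Lemma \ref{lemma-small}(b). By Proposition \ref{prop-toric}, it suffices to show that no composition factor of the holonomic module $Q=Q(C,\omega,g)$ is supported outside $C'$.

Let $\mathscr{M}$ be the direct image of $\omega_{C\setminus\V(g)}[s]g^s$. The functional equation shows that, after localizing at $s=-\alpha$, a power of $s+\alpha$ maps $\mathscr{M}$ into $\omega g^{s+1}\D_\Omega[s]$. So every composition factor of $Q$ occurs in some $\mathscr{M}/(s+\alpha)\mathscr{M}$.

This module is regular holonomic. The corresponding perverse sheaf is $Rp_*\mathscr{P}$, where $\mathscr{P}$ is the shifted pullback under $q$ of the direct image of a rank one local system along $T\hookrightarrow\X^\circ$. The composition factors of $\mathscr{P}$ are intersection complexes $\mathscr{I}$ on closures $\overline{Y_w}$, constructible for our strata.

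The cohomology of $\mathscr{I}$ lies in degree $-\dim Y_w$ on $Y_w$, and in degrees less than $-\dim Y_{w''}$ on each boundary stratum $Y_{w''}$. A fibre of dimension $e$ raises degrees by at most $2e$. By Lemma \ref{lemma-small}(a), the points over which a stratum $\Sigma$ has an $e$-dimensional fibre form a set of dimension at most $\dim\Sigma-2e$, with strict inequality if $e\geq1$. Hence
\[
\dim\operatorname{supp}\mathscr{H}^k(Rp_*\mathscr{I})<-k\qquad\text{for }k>-\dim Y_w.
\]
The same holds for the dual. So $Rp_*\mathscr{I}$ is an intersection complex, simple by Lemma \ref{lemma-small}(b), with support $p(\overline{Y_w})$. These are therefore the composition factors of $Rp_*\mathscr{P}$, and each of their supports meets $C'$.
\end{proof}

\subsection{The Bernstein--Sato Ideal}
The toric step below follows the treatment of contiguity relations in \cite{SST}. For $\gamma\in\Z^d$ write $\gamma(J)=\sum_{j\in J}\gamma_j$.

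\begin{proof}[Proof of Theorem \ref{thm-ideal}]
Use the factorization $L$, and for each $i$ put
\[
b_i(S)=\prod_{\substack{W\text{ indecomposable}\\ i\in J(W)}}\Big(\sum_{j\in J(W)}s_j+m\rk W\Big).
\]
We claim that $b_i\delta\in M(I_i)$.

Granting this, multiply by the monomials in $t$ of degree $\gamma\geq0$. By \eqref{eqn-shift}, $b_i(S+\gamma)$ maps $M(\prod I_j^{\gamma_j})$ into $M(I_i\prod I_j^{\gamma_j})$. Adjoining to $\fa'$ the missing factors of $\fa$ one at a time shows that \eqref{eqn-generator} lies in $B_{\fa'L}$. It has no repeated factor, so it generates $B_{\fa'L}$ by Theorem \ref{thm-window}. Lemma \ref{lemma-coarser} and Theorem \ref{thm-window} then give $\V(B_{\fa'F})=\mathscr{H}$ for every $F$.

To prove the claim, consider $\eta=z_1^{s_1}\cdots z_d^{s_d}\omega$ in the generic stalk along $\overline C$. The Euler field of the row $t_j$ acts on $\eta$ by $s_j$. The change of coordinates in Lemma \ref{lemma-blowup}, made in each row $t_j$, shows that $\eta$ and $\delta\,dx\,dt$ have the same annihilator among operators of degree zero.

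So it suffices to show $b_i\eta\in\eta I_i\D_\Omega$, since we can then take the part of degree zero. By Lemma \ref{lemma-rank}, it is enough to check this on matrices of rank $n$.

There $\overline C$ is covered by the products $\X_B\times\{v_B\text{ of rank }n\}$. By \eqref{eqn-chart}, we may work on $\X_B$ with $\eta=z^{S+m\one_I}\dlog z$. The rows in $B$ correspond to a basis of linear forms on $\C^n$. Since $v_B$ has rank $n$, the ideal $I_i$ is generated by the $z_b$ for those $b\in B$ that occur in the expansion of $l_i$ in this basis. If an $x$-row occurs, this is the unit ideal. So assume that all these $b$ lie in $I$.

Call $J\subseteq\{1,\dots,d\}$ \emph{tight} if $|J\cap I|=\rk J$. Unions and intersections of tight sets are tight. The monomial $z^\gamma$ is regular on $\X_B$ if and only if $\gamma(J)\geq0$ for all tight $J$ and $\gamma_j\leq0$ for all $j\notin I$.

Suppose $z^\gamma$ is regular and not in $I_i$. Then each $b$ as above lies in a tight set on which $\gamma$ sums to zero. By inclusion and exclusion, $\gamma$ also sums to zero on the union of these sets.

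Enlarge the union by all $j$ for which $l_j$ lies in its span. The new set is tight and contains $i$, and the added indices are outside $I$. So $\gamma$ still sums to zero on it. Its indecomposable components are tight, so $\gamma$ sums to zero on each of them. We obtain an indecomposable $W$ with $i\in J(W)$, with $J(W)$ tight, and with $\gamma(J(W))=0$. Therefore
\begin{equation}\label{eqn-vanish}
b_i(-m\one_I-\gamma)=0\qquad\text{whenever }z^\gamma\text{ is regular and not in }I_i.
\end{equation}

Embed $\X_B$ in an affine space $\mathbb{A}$ by monomials $y_a=z^{\gamma_a}$. Let $\mathfrak{j}\subseteq\C[y]$ be generated by the monomials that restrict to elements of $I_i$. By \eqref{eqn-vanish}, the operator
\[
P=b_i\Big(-m\one_I-\sum_a\gamma_ay_a\partial_{y_a}\Big)
\]
maps $\C[y]$ into $\mathfrak{j}$. Hence $P\in\mathfrak{j}\D_{\mathbb{A}}$. Since $\eta P=b_i(S)\eta$, the claim follows.
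\end{proof}

\end{document}
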